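\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{fullpage}

\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assum}{Assumption}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal dynamic insurance contracts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farinha Luz (2022) characterizes optimal long-term insurance for a consumer whose private risk type is a persistent two-state Markov chain. The consumer holds partial coverage until her first bad type and is fully insured from then on. If prices cannot depend on past accidents, her flow utility rises and her distortion falls for as long as partial coverage lasts. I give a short, self-contained proof based on Jensen's inequality. It uses no Bellman equation, no second derivatives of a cost function and no induction from the last period. The same argument yields the dynamics for an infinite horizon and, in terms of expected marginal costs, for any restriction on the use of accident information.
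\end{abstract}

\section{Introduction}

An insurer that keeps a customer for many years can let tomorrow's prices depend on today's choice of coverage. \citet{FL22}, henceforth FL, determines how this should be done when the customer's risk is private, persistent and changing. His main theorem has two parts. The first describes the \emph{structure} of the optimal contract (his Lemma 3 and Corollary 1): the low type's incentive constraints bind, a low report leads to permanent full insurance, and reports and outcomes that point to a high type are rewarded. The second describes its \emph{dynamics} (his Proposition 3): if past accidents cannot be priced, then along a run of high reports flow utility strictly increases and distortions strictly decrease.

I prove both parts, using three observations.

The first is that the structure follows from averaging. If a continuation contract favored the low type, the firm could pool the two types, save money and improve earlier incentives. So the high type is always weakly better off. Since full insurance is worth the same to both types, this inequality \emph{is} the high type's incentive constraint. This replaces the recursive formulation, the analysis of the value function and the monotonicity argument for incentive compatibility (FL's Lemmas 4--6 and 11--14).

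The second observation is the central one. The dynamics depend on one sign: utility must be more expensive at the margin for the high type than for the low type. FL finds this sign by a joint backward induction on marginal costs and utility gaps (his Lemmas 19--20). But the high type's expected marginal cost is the same at all future dates, and at some date her expected flow utility must exceed the low type's constant flow. Jensen's inequality at that date gives the sign.

The third is that consecutive policies can be compared income by income. This replaces the study of the Hessian of an auxiliary cost function (FL's Lemmas 15--17).

Section \ref{sec:structure} proves the structure and Section \ref{sec:dynamics} the dynamics. FL's boundedness condition is not needed for the former, nor his finite horizon for the latter. As in his proof, the dynamics are derived for interior contracts. The Appendix shows that they can fail otherwise, derives my curvature condition from his, and treats an absorbing high type. I do not revisit his applications to competition and monopoly.

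\subsection*{Related literature}

The model is a dynamic version of \citet{RS76}. The theorem, the relaxed problem and the intertemporal conditions in Lemma \ref{lem:euler} are due to FL. His paper supersedes \citet{FL13}, and I know of no later proof. Efficiency after one report of the type tempted to lie, with vanishing distortions along the remaining history, was found in a quasi-linear model by \citet{B05}.

The tools are classical. Utilities are used as choice variables as in \citet{GH83}, and the payoff of a misreporting consumer is tracked as in \citet{FP00}. \citet{GP15} also study a dynamic contract with risk aversion by direct perturbation. The martingale property of inverse marginal utility is due to \citet{R85}, who combines it with Jensen's inequality to sign the drift of wages. I use the same combination to compare two types. With persistent private information, \citet{BKL25} use a marginal cost martingale to prove immiseration, and \citet{LT26} uses a related supermartingale. Assumption \ref{as:convex} is the condition on preferences in \citet{J88}.

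\section{Model}

\subsubsection*{Types}

There are $T\le\infty$ periods. The consumer privately observes a Markov chain $\theta_t\in\{l,h\}$ with transition probabilities $\pi_{ij}$. Both initial types have positive probability, and types are persistent:
\[
\rho\equiv\pi_{hh}-\pi_{lh}>0 .
\]
The main text takes $\pi_{hl}>0$, and Appendix \ref{app:absorbing} covers $\pi_{hl}=0$.

Given the types, incomes are drawn independently from distributions $p_{\theta_t}$ on a finite set $Y$, where $p_h\neq p_l$ have full support.\footnote{Full support is implicit in FL, who divides by both $p_h(y)$ and $p_l(y)$.} Write $\E_i$ for expectation under $p_i$ and set
\[
\ell(y)\equiv p_l(y)/p_h(y),\qquad s(y)\equiv 1-\ell(y).
\]
Then $\E_h s=0$, and $\E_h[sx]=\E_hx-\E_lx$ for every $x:Y\to\mathbb{R}$.

\subsubsection*{Preferences}

The consumer's utility $u:\mathbb{R}_+\to\mathbb{R}$ is continuous, strictly increasing, strictly concave and continuously differentiable on $(0,\infty)$. Normalize $u(0)=0$. The cost of providing utility is $\psi\equiv u^{-1}$, a strictly convex and continuously differentiable function on $I\equiv[0,\sup u)$. The firm is risk neutral. Both parties discount by $\delta\in(0,1)$, and $A_t\equiv\sum_{\tau=t}^T\delta^{\tau-t}$.

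\subsubsection*{Long-term contracts}

In each period the consumer reports her type and then her income is realized. A mechanism assigns her a flow utility in $I$. This may depend on all reports so far and on current income, but on a past income $y$ only through a signal $\phi(y)\in\Phi$, where the map from $Y$ onto $\Phi$ is fixed. For a signal $\phi$, let $p_i(\phi)$ be its probability and $\ell(\phi)\equiv p_l(\phi)/p_h(\phi)$. Contracts are \emph{realization-independent} if $\Phi$ is a singleton. A mechanism is incentive compatible if no reporting strategy does better than truth-telling.

\section{Profit maximization}

Fix promised utilities $V_h>V_l$ for the two initial types, which some incentive compatible mechanism delivers at finite cost. Expected income does not depend on the mechanism. The firm's problem is therefore to minimize \emph{cost}, the expected discounted sum of $\psi(\text{flow utility})$, over incentive compatible mechanisms that deliver $(V_l,V_h)$.

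A \emph{node} $n$ of date $t$ is a history of $t-1$ signals, accompanied by $t-1$ high reports. The node of date 1 is the root, and the successors of $n$ are written $n\phi$. The \emph{$i$-branch} at $n$ is everything that the mechanism does after report $i$ at $n$. The two branches form the \emph{continuation} at $n$. A branch or continuation is \emph{flat} if it pays one and the same flow utility at all dates and in all contingencies. By Jensen's inequality, anything that is not almost surely flat costs strictly more than the flat plan of equal value.

Let $x_n:Y\to I$ be the flow utility after a high report at $n$. Its level and its distortion are
\[
\nu_n\equiv\E_hx_n,\qquad \Delta_n\equiv\E_hx_n-\E_lx_n=\E_h[sx_n].
\]
Let $H_n$ and $L_n$ be the truthful continuation utilities of the two types at $n$. To a consumer whose previous type was $i$, node $n$ is worth $W^i_n\equiv\pi_{ih}H_n+\pi_{il}L_n$. Thus, with values after date $T$ set to zero,
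\begin{align}
H_n&=\E_hx_n+\delta\sum_\phi p_h(\phi)W^h_{n\phi},\label{eq:H}\\
K_n&\equiv\E_lx_n+\delta\sum_\phi p_l(\phi)W^l_{n\phi},\label{eq:K}
\end{align}
where $K_n$ is the payoff of a low type who lies at $n$ and is truthful afterwards.

\section{Incentives and distortions}\label{sec:structure}

\subsection{Relaxed problem}

Every node is reached by both types with positive probability, so incentive compatibility implies
\begin{equation}\label{eq:IC}
K_n\le L_n\quad\text{for all }n.
\end{equation}
The \emph{relaxed problem} minimizes cost subject to \eqref{eq:IC} and the two initial promises. I keep FL's existence assumption, which holds by compactness when $T<\infty$.

\begin{assum}
The relaxed problem has a solution.
\end{assum}

\begin{proposition}\label{prop:structure}
The solution of the relaxed problem is unique up to histories of probability zero. It can be chosen so that, at every node $n$:
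\begin{enumerate}
\item[(i)] $K_n=L_n$.
\item[(ii)] The $l$-branch is flat, at a level denoted $w_n$.
\item[(iii)] There are $m_n\in\mathbb{R}$ and $\lambda_n\ge0$ such that $\psi'(x_n(y))\ge m_n+\lambda_ns(y)$ for all $y$, with equality if $x_n(y)>0$.
\item[(iv)] $H_n>L_n$, unless $H_n=L_n=0$.
\item[(v)] If $\ell(\phi')\le\ell(\phi)$, then $W^l_{n\phi'}\ge W^l_{n\phi}$.
\end{enumerate}
\end{proposition}

The items are numbered as in FL's Lemma 3, whose multiplier $\mu$ is $m_n+\lambda_n$. The exception in (iv) means zero consumption from $n$ on. It is excluded in the result that FL uses to prove this item (his Lemma 14(iii)), and Appendix \ref{app:corner} shows that it can occur.

\begin{proof}
\emph{Item (ii) and uniqueness.} Replace the $l$-branch at each node $n$ of date $t$ by the flat branch at level $w_n=L_n/A_t$. No $H$, $L$ or $K$ changes, and cost falls unless the branch was almost surely flat. We may therefore identify a mechanism with a collection $(x_n,w_n)_n$. Each entry is paid with positive probability, so cost is strictly convex. The constraints are linear, so the solution is unique.

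Each remaining step changes the $h$-branch at one node $n$. Such a change is feasible if it preserves $H_n$ and satisfies \eqref{eq:IC} at $n$ and inside the branch. Flat continuations satisfy \eqref{eq:IC}, and so do averages of continuations that satisfy it.

\emph{Pooling.} Suppose $H_{n'}\le L_{n'}$ at $n'=n\phi$. Then
\[
W^h_{n'}-W^l_{n'}=\rho(H_{n'}-L_{n'})\le0 .
\]
Replace the continuation at $n'$ by the flat one of value $W^h_{n'}$. This preserves $H_n$ and weakly lowers $K_n$, so it cannot save cost. Hence
\begin{equation}\label{eq:pool}
H_{n'}\le L_{n'}\quad\Longrightarrow\quad\text{the continuation at $n'$ is flat.}
\end{equation}
Together with $V_h>V_l$, this gives $H_n\ge L_n$ at every node.

\emph{Item (i).} Call \emph{smoothing} the operation that averages the $h$-branch at $n$ with the flat branch of value $H_n$, with weight $\eta$ on the latter. It preserves $H_n$ and raises $K_n$ by $\eta(H_n-K_n)$. By convexity it saves at least $\eta S_n$, where $S_n$ is the excess cost of the original branch over the flat one. If $K_n<H_n$, the branch is not flat and $S_n>0$. So if $K_n<L_n\le H_n$, a little smoothing would be feasible and profitable.

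\emph{Item (iv).} Since $p_h\ne p_l$, for any $(\alpha,\beta)$ there is $d:Y\to\mathbb{R}$ with $\E_hd=\alpha$ and $\E_ld=\beta$. An \emph{$(\alpha,\beta)$-shift} of size $\varepsilon$, at a node $n'$ of date $t'$, adds $\varepsilon d$ to $x_{n'}$ and $\varepsilon\beta/A_{t'}$ to $w_{n'}$. It raises $H_{n'}$ by $\varepsilon\alpha$, and both $K_{n'}$ and $L_{n'}$ by $\varepsilon\beta$. Call the $(\pi_{hl},-\pi_{hh})$-shift a \emph{tilt}. A tilt preserves $W^h_{n'}$ and lowers $W^l_{n'}$ by $\rho\varepsilon$.

Suppose $n'=n\phi$ is an earliest node with $H_{n'}=L_{n'}>0$. Then $H_n>0$ by \eqref{eq:H}, so $H_n>L_n=K_n$ and $S_n>0$. By \eqref{eq:pool} the continuation at $n'$ is flat at a positive level, so a small tilt is possible there. It costs $o(\varepsilon)$, because $\psi'$ is constant on that continuation and $W^h_{n'}$ is preserved. It also makes the constraint at $n$ slack by $\delta p_l(\phi)\rho\varepsilon$. Smoothing at $n$ with $\eta=c\varepsilon$, for a small fixed $c>0$, is then feasible and saves at least $c\varepsilon S_n+o(\varepsilon)$. This contradicts optimality.

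\emph{Item (iii).} The policy $x_n$ minimizes $\E_h\psi(x)$ over $x\in I^Y$ subject to $\E_hx=\nu_n$ and $\E_h[sx]\ge\Delta_n$. The constraints are linear, so the Kuhn--Tucker conditions hold, and they give (iii).

\emph{Item (v).} Suppose $\ell(\phi')\le\ell(\phi)$ but $W^l_{n\phi'}<W^l_{n\phi}$. Replace the continuations at $n\phi$ and $n\phi'$ by their average, with weights proportional to $p_h(\phi)$ and $p_h(\phi')$. They are distinct, so cost falls. The value $H_n$ is preserved, and $K_n$ falls by
\[
\delta\,\frac{p_h(\phi)p_h(\phi')}{p_h(\phi)+p_h(\phi')}\,\bigl[\ell(\phi)-\ell(\phi')\bigr]\bigl[W^l_{n\phi}-W^l_{n\phi'}\bigr]\ge0 .
\]
This again contradicts optimality.
\end{proof}

\subsection{Sufficiency of the relaxed constraints}

\begin{cor}\label{cor:IC}
The mechanism in Proposition \ref{prop:structure} is incentive compatible. Hence it solves the firm's problem, uniquely up to histories of probability zero.
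\end{cor}

\begin{proof}
After a low report, further reports are irrelevant. At a node $n$, a low report is worth $L_n$ to either type, since the $l$-branch is flat. A high report followed by truth-telling is worth $H_n\ge L_n$ to the high type and $K_n=L_n$ to the low type. By the Markov property these payoffs do not depend on earlier lies.

So a final lie never helps, and following any strategy for $N$ periods and then telling the truth yields at most $V_{\theta_1}$. Flow utilities are nonnegative, so the first $N$ periods alone yield at most $V_{\theta_1}$. Let $N\to T$.\footnote{This is the verification argument of positive dynamic programming \citep{Bl67}.}
\end{proof}

\section{Distortion and consumption dynamics}\label{sec:dynamics}

In this section the optimal mechanism is \emph{interior}: $x_n(y)>0$ for all $n$ and $y$. Then $w_n>0$ by item (i), and item (iii) becomes
\begin{equation}\label{eq:foc}
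\psi'(x_n)=m_n+\lambda_ns,\qquad\text{so that}\qquad m_n=\E_h\psi'(x_n).
\end{equation}
Thus $m_n$ and $\lambda_n$ are the marginal costs of $\nu_n$ and $\Delta_n$. The marginal cost of flow utility for the low type is $\psi'(w_n)$. The gap between the types is
\[
G_n\equiv m_n-\psi'(w_n).
\]
This gap drives both marginal costs over time.

\begin{lem}\label{lem:euler}
For every node $n$ and successor $n\phi$,
\begin{align}
\pi_{hh}m_{n\phi}+\pi_{hl}\psi'(w_{n\phi})&=m_n+\lambda_n[1-\ell(\phi)],\label{eq:E1}\\
\pi_{hh}\left[\lambda_{n\phi}+\pi_{hl}G_{n\phi}\right]&=\rho\,\ell(\phi)\lambda_n.\label{eq:E2}
\end{align}
\end{lem}

\begin{proof}
Apply an $(\alpha,\beta)$-shift of size $\varepsilon$ at $n\phi$. Restore $H_n$ and $K_n$ by subtracting $\varepsilon\delta p_h(\phi)d$ from $x_n$, where
\[
\E_hd=\pi_{hh}\alpha+\pi_{hl}\beta,\qquad \E_ld=\ell(\phi)(\pi_{lh}\alpha+\pi_{ll}\beta).
\]
This is feasible for small $\varepsilon$ of either sign, so the derivative of cost vanishes. By \eqref{eq:foc},
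\[
\pi_{hh}\left[m_{n\phi}\alpha+\lambda_{n\phi}(\alpha-\beta)\right]+\pi_{hl}\psi'(w_{n\phi})\beta
=m_n\E_hd+\lambda_n(\E_hd-\E_ld).
\]
The $(1,1)$-shift gives \eqref{eq:E1}, and the tilt gives \eqref{eq:E2}.
\end{proof}

To sign the gap I use the following condition, maintained for the rest of the section. Appendix \ref{app:super} proves that it follows from FL's assumption of cost supermodularity.

\begin{assum}\label{as:convex}
$\psi'$ is convex. Equivalently, the strictly increasing function $g\equiv(\psi')^{-1}$ is concave.
\end{assum}

\begin{lem}\label{lem:gap}
$G_n>0$ at every node.
\end{lem}

\begin{proof}
Consider a truthful consumer who is a high type at a node $n$ of date $t$, and let $X_\tau$ be her realized flow utility at date $\tau\ge t$. Averaging \eqref{eq:E1} with weights $p_h(\phi)$ removes its last term. Hence the expectation of $\psi'(X_\tau)$ is preserved from any high report at a node to the next period. It is also preserved after a low report, since utility is then constant. So $\E\psi'(X_\tau)=m_n$ for every $\tau\ge t$.

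By Proposition \ref{prop:structure}(iv), $\sum_{\tau\ge t}\delta^{\tau-t}\E X_\tau=H_n>L_n=A_tw_n$. Therefore $\E X_\tau>w_n$ at some date $\tau$, and at that date
\[
m_n=\E\psi'(X_\tau)\ge\psi'(\E X_\tau)>\psi'(w_n).\qedhere
\]
\end{proof}

\subsection{Realization-independent contracts}

If $\Phi$ is a singleton, there is one node per date, and I index nodes by $t$.

\begin{proposition}\label{prop:RI}
For realization-independent contracts and any $T\le\infty$, the flow utility $\nu_t$ is strictly increasing and the distortion $\Delta_t$ is strictly decreasing.
\end{proposition}

\begin{proof}
Here $\ell(\phi)=1$, so Lemmas \ref{lem:euler} and \ref{lem:gap} give
\begin{equation}\label{eq:drift}
m_{t+1}=m_t+\pi_{hl}G_{t+1}>m_t,\qquad
0\le\lambda_{t+1}=\frac{\rho}{\pi_{hh}}\lambda_t-\pi_{hl}G_{t+1}<\lambda_t .
\end{equation}
By \eqref{eq:foc}, $x_t=g(m_t+\lambda_ts)$. Let $\gamma\equiv\lambda_{t+1}/\lambda_t\in[0,1)$ and consider the intermediate policy
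\[
\tilde x\equiv g(m_t+\lambda_{t+1}s)=g\bigl(\gamma\psi'(x_t)+(1-\gamma)\E_h\psi'(x_t)\bigr).
\]
The second expression shows that $\tilde x$ is well defined. Since $g$ is strictly increasing and concave, at every income
\begin{equation}\label{eq:pointwise}
x_{t+1}>\tilde x\ge\gamma x_t+(1-\gamma)\nu_t .
\end{equation}
Applying $\E_h$ gives $\nu_{t+1}>\nu_t$.

Next, $x_{t+1}-\tilde x$ is the increment of the concave function $g$ over an interval of fixed length that starts at $m_t+\lambda_{t+1}s$. It is therefore nonincreasing in $s$, and its covariance with $s$ is at most zero. Also, $x_t-\tilde x$ has the same sign as $s$, which is not identically zero. As $\E_hs=0$, these two facts give
\[
\Delta_{t+1}=\E_h[sx_{t+1}]\le\E_h[s\tilde x]<\E_h[sx_t]=\Delta_t.\qedhere
\]
\end{proof}

Since $x_t$ is nondecreasing in $s$, we have $\Delta_t\ge0$. The distortion is zero after a low report, so it never rises along any history. This completes the proof of the theorem.

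The abstracts of FL and of \citet{FL13} also state that full coverage becomes cheaper as the spell of partial coverage lengthens. This too follows from \eqref{eq:pointwise}.

\begin{cor}
In the setting of Proposition \ref{prop:RI}, $w_t$ is strictly increasing.
\end{cor}

\begin{proof}
Let $D_t\equiv H_t-L_t\ge0$ and $f_t\equiv\E_lx_t+\delta\pi_{lh}D_{t+1}\ge0$. As $K_t=L_t$, equations \eqref{eq:H} and \eqref{eq:K} give
\[
D_t=\Delta_t+\delta\rho D_{t+1},\qquad L_t=f_t+\delta L_{t+1}.
\]
The first equation implies $D_{t+1}-D_{t+2}\le\Delta_{t+1}\le\Delta_t$. By \eqref{eq:drift}, $1-\gamma\ge\pi_{lh}$, so applying $\E_l$ to \eqref{eq:pointwise} gives $\E_lx_{t+1}-\E_lx_t>\pi_{lh}\Delta_t$. Hence $f_{t+1}>f_t$.

If $T<\infty$, the second equation makes $w_t$ the discounted average of $f_t,\dots,f_T$. Passing to $w_{t+1}$ deletes the smallest term and so raises the average. If $T=\infty$, the only change is an additional term $(1-\delta)\delta^{-t}\lim_\tau\delta^\tau L_\tau$, which is nondecreasing in $t$. The limit exists because $\delta^\tau L_\tau$ is nonnegative and nonincreasing.
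\end{proof}

\subsection{Realization-dependent contracts}

Lemma \ref{lem:gap} places no restriction on signals, so no further argument is needed when accidents can be priced.

\begin{proposition}
For any signal structure, any $T\le\infty$ and any node $n$ of date $t<T$,
\[
\sum_\phi p_h(\phi)\,m_{n\phi}>m_n>\sum_\phi p_h(\phi)\,\psi'(w_{n\phi}),
\qquad
\lambda_n>\sum_\phi p_h(\phi)\,\lambda_{n\phi}.
\]
\end{proposition}

\begin{proof}
Average \eqref{eq:E1} and \eqref{eq:E2} with weights $p_h(\phi)$, and use $G_{n\phi}>0$, $\lambda_n\ge0$ and $\rho\le\pi_{hh}$.
\end{proof}

FL's Proposition 5 is the case $T=2$. His Proposition 4 is the case $u(c)=2\sqrt c$, in which $\nu_n=2m_n$, $w_n=2\psi'(w_n)$ and $\Delta_n=2\lambda_n\E_h[s^2]$.

\section{Conclusion}

Both parts of the theorem rest on the ranking of $H_n$ and $L_n$. Persistence forces this ranking through pooling. Because the low type's contract is flat, the ranking gives incentive compatibility. For the same reason, Jensen's inequality turns it into a ranking of marginal costs, which determines the dynamics. With more than two types the intermediate contracts need not be flat, and both steps would need a new argument.

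\appendix
\section*{Appendix}

\section{Cost supermodularity}\label{app:super}

FL states his curvature assumption in terms of
\[
\chi(\nu,\Delta)\equiv\min\left\{\E_h\psi(x): x\in I^Y,\ \E_hx=\nu,\ \E_h[sx]=\Delta\right\}.
\]
His Lemma 8 relates it to $\psi'''$. Here is a direct proof of the implication that I use.

\begin{lem}
If $\chi_{\nu\Delta}\ge0$ whenever $\Delta\ge0$ and the minimizer is interior, then $g$ is concave.
\end{lem}

\begin{proof}
Fix $m$ in the interior of the domain of $g$. As $(\nu,\Delta)\to(g(m),0)$, the cost of the feasible policy $\nu+\Delta s/\E_h[s^2]$ tends to $\psi(g(m))$. By strict convexity the minimizers tend to the constant $g(m)$, so they are interior near this point.

For small $\lambda>0$, the policy $g(m+\lambda s)$ satisfies the first-order conditions. It is thus the minimizer at its own $(\nu,\Delta)$, which is near $(g(m),0)$ and has $\Delta>0$. The envelope theorem and the hypothesis give $m=\chi_\nu(\nu,\Delta)\ge\chi_\nu(\nu,0)=\psi'(\nu)$, that is,
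\begin{equation}\label{eq:mean}
g(m)\ge\E_h\,g(m+\lambda s).
\end{equation}
Since $\E_hs=0$, this remains true after subtracting an affine function from $g$. If $g$ were not concave, its difference from some chord would have a negative minimum strictly between the chord's endpoints. At the largest minimizer, \eqref{eq:mean} would fail for small $\lambda$, because $s>0$ with positive probability.
\end{proof}

\section{An absorbing high type}\label{app:absorbing}

Let $\pi_{hl}=0$, so that $l$-branches after date 1 are never paid. Take a mechanism that delivers $(V_l,V_h)$ and either is incentive compatible or satisfies \eqref{eq:IC}. An initial low type who always reports $h$ gets at most $V_l$. In the second case this follows by iterating \eqref{eq:H}--\eqref{eq:IC} and using nonnegativity. At each node $n$ other than the root, make the $l$-branch flat, with $L_n$ equal to the payoff of a low type who always reports $h$ from $n$ on. These payoffs are finite, and the new mechanism satisfies \eqref{eq:IC} at the same cost.

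So the relaxed problem is still a relaxation, and its solution may be taken to have this form. The levels $w$ in a continuation after date 1 are then determined by its policies $x$, which are paid with positive probability. Hence two such continuations that agree almost surely are identical. Likewise, such a continuation, or an $h$-branch, is flat if it is almost surely flat. Nothing else in Section \ref{sec:structure} uses $\pi_{hl}>0$, so Proposition \ref{prop:structure} and Corollary \ref{cor:IC} hold.

For an interior realization-independent contract, Lemma \ref{lem:euler} gives $m_{t+1}=m_t$ and $\lambda_{t+1}=\pi_{ll}\lambda_t$. Moreover $\lambda_1>0$, since otherwise the $h$-branch at the root would be flat and $V_l=V_h$. There are two cases.

If $\pi_{ll}<1$, the proof of Proposition \ref{prop:RI} applies with $x_{t+1}=\tilde x$. So $\Delta_t$ strictly decreases and $\nu_t$ weakly increases. The increase is strict if $\psi'$ is strictly convex. It cannot be strict in general, since $\nu_t=2m_t$ is constant for $u(c)=2\sqrt c$.

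If $\pi_{ll}=1$, types are permanent and $x_t$ does not depend on $t$. The strict inequalities in FL's Proposition 3 must then be read as weak ones.

\section{Corner solutions}\label{app:corner}

Interiority is assumed in FL's Lemmas 19 and 20, from which he deduces his Proposition 3. It cannot be dropped. Consider realization-independent contracts with $T=2$ and $\pi_{hl}>0$. Let $r\equiv\min_y\ell(y)\in(0,1)$ and $V_l=rV_h>0$. For small $V_h$ this pair is feasible: after an initial high report, pay only in period 1 and only at an income that minimizes $\ell$.

Every policy satisfies $\E_lx\ge r\E_hx$. At the optimum, therefore, $H_2\ge L_2\ge rH_2$ and
\[
W^l_2\ge L_2\ge rH_2\ge rW^h_2 .
\]
By \eqref{eq:H} and \eqref{eq:K}, $K_1=rH_1$ forces equality throughout. The last equality requires $L_2=H_2$ and the middle one requires $L_2=rH_2$. Thus $H_2=L_2=0$, and $\nu_2=0<\nu_1$. Flow utility falls, and the exception in Proposition \ref{prop:structure}(iv) occurs.

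\end{document}
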